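\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\fail}{fail}
\newcommand{\maxPCSP}{\textsf{\textup{Max-PCSP}}}
\newcommand{\UGC}{\textsf{\textup{UGC}}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

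\title{Useful Promises for Maximum PCSPs\\ on Digraphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\maxPCSP(\bA,\bB)$ asks for an assignment to $\bB$ that satisfies
as many constraints as the best assignment to $\bA$. Call $\bA$ \emph{useful}
if this problem is tractable for some finite loopless $\bB$. Under the Unique
Games Conjecture, we determine all useful digraphs and all useful uniform
hypergraphs. Such a classification was previously known for undirected graphs.

A digraph is useful precisely when each connected subgraph that has no sinks,
or has no sources, maps to a directed cycle of length at least two. A hypergraph
is useful precisely when each non-empty induced subhypergraph has a non-zero
real vertex weighting that sums to zero on every edge. In the useful cases we
round a semidefinite program without any loss. In all other cases it is hard to
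colour the input with any constant number of colours, even if we may violate any
constant times the optimal number of constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

Few constraint satisfaction problems can be optimised exactly in polynomial
time~\cite{TZ16}. More becomes possible if the solution is judged by weaker
constraints than the optimum it competes with. Nakajima and \v{Z}ivn\'y showed
that one can efficiently find an undirected cut as large as the maximum directed
cut~\cite{NZ-even}, and a 3-cut as large as the maximum cut~\cite{NZ-graphs}.
Each of the optimisation problems involved is \NP-hard on its own.

Both results concern maximum promise constraint satisfaction problems
($\maxPCSP$s). For undirected graphs these are classified under Khot's Unique
Games Conjecture (\UGC)~\cite{Khot02}. A bipartite promise can be exploited
using three colours, while a non-bipartite promise cannot be exploited using any
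number of colours~\cite{NZ-graphs}. The goal set in~\cite{NZ-even} is to
understand structures other than graphs, and that paper completes the case of
two-vertex digraphs. Here we find the analogue of bipartiteness for every
digraph and every uniform hypergraph.

\paragraph{Our results.}
A \emph{structure} $\bA=(A,R)$ is a finite set $A$ with a non-empty relation
$R\subseteq A^k$, where $k\geq 2$. It is a \emph{digraph} if $k=2$, and a
\emph{hypergraph} if $R$ is closed under permuting coordinates; tuples may have
repeated entries. It is \emph{loopless} if $R$ has no constant tuple. An
\emph{instance} is a multiset of $k$-tuples of variables, called constraints. An
assignment to $\bA$ satisfies a constraint if it maps it into $R$.

\begin{definition}[$\maxPCSP(\bA,\bB)$]
Let $\bA$ have a homomorphism to $\bB$. Given an instance in which some
assignment to $\bA$ satisfies $\rho$ constraints, find an assignment to $\bB$
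that satisfies at least $\rho$ constraints.
\end{definition}

In the decision version we are also given $\rho$, and must tell such instances
from those in which no assignment to $\bB$ satisfies $\rho$ constraints. Both
versions are trivial if $\bB$ has a constant tuple. So the first question about
a promise $\bA$ is whether it helps for any other target.

\begin{definition}[Useful and useless promises]
A loopless structure $\bA$ is \emph{useful} if $\maxPCSP(\bA,\bB)$ can be solved
in expected polynomial time for some loopless $\bB$. It is \emph{useless} if the
decision version is \NP-hard under the \UGC{} for every loopless $\bB$ to which
$\bA$ has a homomorphism.
\end{definition}

A proof of the \UGC{} has recently been announced~\cite{OpenAI26}. With it, our
hardness results become plain \NP-hardness results.

Our main result classifies all digraphs. Connectivity ignores directions, a
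\emph{sink} is a vertex with no out-neighbour, and a \emph{source} is a vertex
with no in-neighbour.

\begin{theorem}\label{thm:digraphs}
Let $G$ be a loopless digraph. Suppose that every non-empty connected subgraph
of $G$ that has no sinks, or has no sources, has a homomorphism to a directed
cycle of length at least~$2$. Then $G$ is useful. Otherwise, $G$ is useless.
\end{theorem}

For undirected graphs the condition is bipartiteness. All acyclic digraphs and
all directed cycles are useful. Two further examples show where the boundary
lies; both start from a $2$-cycle $a\rightleftarrows b$. Adding vertices $s,t$
and edges $s\to a$, $a\to t$, $s\to t$ gives a useful digraph that maps to no
directed cycle of length at least $2$. Adding instead one vertex $s$ and edges
$s\to a$, $s\to b$ gives a useless digraph. The hardness of the latter is
invisible on satisfiable instances, which are solved by deleting the sources and
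$2$-colouring the rest.

\medskip
For hypergraphs, the criterion comes from linear algebra. A \emph{balancing} of
a set $U\subseteq A$ is a function $f:U\to\RR$, not identically zero, with
$f(t_1)+\dots+f(t_k)=0$ for all $t\in R\cap U^k$.

\begin{theorem}\label{thm:hypergraphs}
Let $\bA$ be a loopless hypergraph. If every non-empty $U\subseteq A$ has a
balancing, then $\bA$ is useful. Otherwise, $\bA$ is useless.
\end{theorem}

For instance, a symmetric Boolean relation without constant tuples is useful if
it allows a single Hamming weight, and useless otherwise. The hypergraph with
edges $aab$, $acd$, $bcd$ is useful, although every balancing of its whole
vertex set vanishes on the edge $aab$.

The proofs give more than the statements. Let $\bK_N$ be the structure whose
relation consists of all non-constant $k$-tuples over $[N]=\{1,\dots,N\}$. Thus
an assignment to $\bK_N$ is an $N$-colouring, and it violates exactly the
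monochromatic constraints. In the useful cases we solve $\maxPCSP(\bA,\bK_N)$
for all large $N$, and the decision version is solved deterministically. In the
useless cases, for all constants $N$ and $C$, it is hard to find an
$N$-colouring that violates at most $C$ times as many constraints as the best
assignment to $\bA$.

The definitions above extend to structures with several relations, where
loopless means that no relation has a constant tuple. So does the
classification.

\begin{corollary}
Let $\bA$ be a loopless structure with finitely many relations, each binary or
symmetric. If every relation meets the condition of Theorem~\ref{thm:digraphs}
or Theorem~\ref{thm:hypergraphs}, respectively, then $\bA$ is useful. Otherwise,
it is useless.
\end{corollary}

\begin{proof}
For tractability, colour the constraints of each relation separately, and give
each variable the tuple of its colours. For hardness, use only a relation that
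fails its condition.
\end{proof}

Two features of digraphs need new arguments. The algorithm must treat the
sink-free and the source-free part separately. It does so by comparing, at each
variable, the mass that the relaxation puts near sinks with the mass that it
puts near sources. The hardness proof cannot rely on a stationary random walk,
since such a walk never visits a source. Instead, we inject mass at rapidly
decreasing scales. We then contract the digraph two vertices at a time, until a
good rounding scheme has become a colouring that Ramsey's theorem forbids.

\paragraph{Related work.}
The closest results are the graph dichotomy~\cite{NZ-graphs} and the
directed-cut algorithm~\cite{NZ-even} mentioned above. The former also
identifies the tractable targets, which we do not attempt. Raghavendra's
theorem~\cite{Rag08} extends to promise problems~\cite{BGS23}, and says that
under the \UGC{} an integrality gap for the basic semidefinite program (SDP)
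implies hardness. It does not say which structures have a gap. An algebraic
framework for these problems is developed in~\cite{BBKVZ24}.

Asking whether a promise helps for \emph{some} target is an idea of Austrin and
H{\aa}stad~\cite{AH13}, whose benchmark is a random assignment. Austrin,
H{\aa}stad and Martinsson~\cite{AHM25} studied the question for satisfiable
Boolean instances, and Nakajima, Verwimp and \v{Z}ivn\'y~\cite{NVZ26} connected
the satisfiable version with Abelian embeddings. Our terminology is adapted from
these works. The role of homomorphisms to directed cycles is familiar from the
CSP dichotomy of Barto, Kozik and Niven for digraphs with neither sources nor
sinks~\cite{BKN09}.

We use several known techniques. On the algorithmic side, these are rounding by
several hyperplanes~\cite{KMS98}, rounding complex vectors by
sectors~\cite{GW04}, and colouring hypergraphs by means of a linear dependency
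among SDP vectors~\cite{BGL15,BGS23}. Our reduction from unique games follows
the standard pattern of~\cite{KKMO07,Rag08,DMR09}. Colourings of spheres and
reverse hypercontractivity have been used to rule out robust algorithms for
Boolean promise problems~\cite{BGS23,RevHyp26}. Replacing colours by sets of
colours is the classical way to bound the chromatic number of arc
graphs~\cite{HE72}, and was applied to promise problems in~\cite{KOWZ23}.

\section{Algorithms from Theorems~\ref{thm:digraphs}
and~\ref{thm:hypergraphs}}\label{sec:alg}

Constraints of the form $(x,\dots,x)$ are violated by every assignment to a
loopless structure, so we delete them. We also delete unused variables.

The SDP has a real vector $v_{x,a}$ for each variable $x$ and each $a\in A$. It
also has a distribution $\mu$ on $A^k$ for each constraint $(x_1,\dots,x_k)$,
subject to
\[
  v_{x_i,a}\cdot v_{x_j,b}=\Pr_{t\sim\mu}[t_i=a,\ t_j=b]
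  \qquad (i,j\in[k],\ a,b\in A).
\]
The \emph{error} of the constraint is $\epsilon=\mu(A^k\setminus R)$, and we
minimise the sum of the errors. An assignment to $\bA$ gives a one-dimensional
solution, so the optimum is at most $\mathrm{opt}$, the least number of
constraints violated by such an assignment. As is customary, we ignore questions
of numerical precision in the rounding.

For $S\subseteq A$ and $\phi:A\to\mathbb{C}$, put
$p_x(S)=\sum_{a\in S}\|v_{x,a}\|^2$ and $v_x(\phi)=\sum_a\phi(a)v_{x,a}$. For
every constraint, $p_{x_i}$ is the $i$th marginal of $\mu$, and
\begin{equation}\label{eq:isometry}
  \Bigl\|\sum_{i=1}^k v_{x_i}(\phi_i)\Bigr\|^2
  =\Exp_{t\sim\mu}\Bigl|\sum_{i=1}^k\phi_i(t_i)\Bigr|^2 .
\end{equation}
Since we may use many colours, a polynomial loss on each constraint is enough.

\begin{lemma}\label{lem:boost}
Suppose that, for some constants $N_0$ and $C$, an efficient randomised
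procedure turns any SDP solution into an $N_0$-colouring in which each
constraint of error $\epsilon$ is monochromatic with probability at most
$C\epsilon^{1/4}$. Then, for all large $N$, $\maxPCSP(\bA,\bK_N)$ is solvable in
expected polynomial time, and its decision version in polynomial time.
\end{lemma}

\begin{proof}
Find an SDP solution of value $s<\mathrm{opt}+1$. Run the procedure four times
independently. Also give each variable an independent uniform element of $[D]$,
where $D=\lceil 2C^4\rceil$. Colour each variable by the resulting $5$-tuple.
Every constraint has two distinct variables, so it is monochromatic with
probability at most $C^4\epsilon/D\leq\epsilon/2$. By Markov's inequality, with
probability at least $1/2$ at most $s$ constraints are monochromatic. Repeat
until this happens. The number of monochromatic constraints is an integer, so it
is then at most $\mathrm{opt}$.

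The same rounding shows that the SDP optimum lies between the least number of
constraints violated by an $N$-colouring and $\mathrm{opt}$. Both are integers,
so computing the SDP optimum to within $1/3$ solves the decision version.
\end{proof}

\begin{lemma}\label{lem:smallball}
Let $w\neq0$ and $e$ be complex vectors, and let $g$ be a standard real Gaussian
vector. Then $\Pr[\,|g\cdot w|\leq|g\cdot e|\,]\leq 3(\|e\|/\|w\|)^{1/2}$.
\end{lemma}

\begin{proof}
Let $r=\|e\|/\|w\|$; we may assume $0<r<1$. By Chebyshev's inequality,
$|g\cdot e|>\sqrt r\,\|w\|$ with probability at most $r$. The real or the
imaginary part of $g\cdot w$ is a Gaussian of variance at least $\|w\|^2/2$.
Hence $|g\cdot w|\leq\sqrt r\,\|w\|$ with probability at most $2\sqrt r$.
\end{proof}

\subsection{Digraphs}

\begin{proof}[Proof of the tractability part of Theorem~\ref{thm:digraphs}]
Let $G=(V,E)$ and $n=|V|\geq2$. For $0\leq j\leq n$, let $S_j$ be the set of
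vertices at which no directed walk with $j$ edges starts, and $T_j$ the set of
vertices at which no such walk ends. Then $S_0=T_0=\emptyset$. For every edge
$(a,b)$ and every $j\geq1$,
\begin{equation}\label{eq:layers}
  a\in S_j\implies b\in S_{j-1},\qquad b\in T_j\implies a\in T_{j-1}.
\end{equation}
Let $G^+$ and $G^-$ be the subgraphs induced by $V\setminus S_n$ and
$V\setminus T_n$; they may be empty. A walk with $n$ edges repeats a vertex, so
the vertices of $G^+$ are those at which an infinite walk starts. Thus $G^+$ has
no sinks, and it contains every edge whose head it contains. Similarly, $G^-$
has no sources, and it contains every edge whose tail it contains.

Let $K$ be a component of $G^+$ or of $G^-$. By assumption, $K$ maps to a
directed cycle of some length $d\geq2$. Since $K$ contains a directed cycle,
$d\leq n$. Put $\omega_K=e^{2\pi\mathrm{i}/d}$. The homomorphism gives a
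function $\phi_K:V\to\mathbb{C}$, of modulus $1$ on $K$ and zero elsewhere, with
$\phi_K(b)=\omega_K\phi_K(a)$ for each edge $(a,b)$ of $K$.

Divide the complex plane into $2n$ sectors of angle $\pi/n$, and sample a
standard Gaussian vector $g$. The colour of a variable $x$ records
\begin{enumerate}
\item for all $j,l\in[n]$, whether $p_x(S_j)\geq p_x(T_l)$; and
\item for each $K$, the sector containing $g\cdot v_x(\phi_K)$.
\end{enumerate}
We check the hypothesis of Lemma~\ref{lem:boost}. Fix a constraint $(x,y)$ with
distribution $\mu$ and error $\epsilon$. We may assume that
$(2n+1)\epsilon\leq1/2$, and that $x$ and $y$ agree in the first part of the
colour, which is deterministic.

Put $s_j=p_y(S_j)$ and $t_l=p_x(T_l)$. We claim that
\begin{equation}\label{eq:staircase}
  \min(s_n,t_n)\leq 2n\epsilon .
\end{equation}
Let $0\leq j,l<n$. By~\eqref{eq:layers}, we have
$p_x(S_{j+1})\leq s_j+\epsilon$ and $p_y(T_{l+1})\leq t_l+\epsilon$. If
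$p_x(S_{j+1})\geq p_x(T_{l+1})$, then $t_{l+1}\leq s_j+\epsilon$. If not, then
also $p_y(S_{j+1})<p_y(T_{l+1})$, and so $s_{j+1}\leq t_l+\epsilon$. Therefore,
if the bound $\max(s_j,t_l)\leq(j+l)\epsilon$ holds at $(j,l)$, then it holds at
$(j,l+1)$ or at $(j+1,l)$. It holds at $(0,0)$, and continuing until one index
reaches $n$ proves~\eqref{eq:staircase}.

Suppose that $s_n\leq2n\epsilon$; the other case is the same, with $G^-$ in
place of $G^+$. With probability at least $1-(2n+1)\epsilon\geq1/2$, a pair
$(a,b)\sim\mu$ is an edge with head in $G^+$, and hence an edge of $G^+$. So
some component $K$ of $G^+$ has $p_x(K)\geq1/(2n)$. Let
\[
  w=v_x(\phi_K),\qquad w'=v_y(\phi_K),\qquad e=w'-\omega_K w .
\]
The function $\phi_K(b)-\omega_K\phi_K(a)$ has modulus at most $2$ and vanishes
on all edges of $G^+$. By~\eqref{eq:isometry},
\[
  \|w\|^2\geq\frac1{2n},\qquad \|e\|^2\leq4(2n+1)\epsilon .
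\]
Multiplication by $\omega_K$ is a rotation by an angle in $[2\pi/n,\pi]$. So if
$g\cdot w$ lies in some sector, then $\omega_K\,g\cdot w$ is at distance at
least $\sin(\pi/n)\,|g\cdot w|$ from that sector. Consequently, if $x$ and $y$
have the same colour, then $\sin(\pi/n)\,|g\cdot w|\leq|g\cdot e|$. By
Lemma~\ref{lem:smallball}, this has probability at most $C\epsilon^{1/4}$, where
$C$ depends only on $n$.
\end{proof}

\subsection{Hypergraphs}

A balancing may vanish on almost all of the mass of a constraint. We therefore
use a sequence of balancings, whose failure probabilities will telescope.

\begin{proof}[Proof of the tractability part of Theorem~\ref{thm:hypergraphs}]
Let $U_1=A$. While $U_j\neq\emptyset$, take a balancing $f_j$ of $U_j$, extend
it by zero to $A$, let $L_j$ be its support, and put $U_{j+1}=U_j\setminus L_j$.
This partitions $A$ into sets $L_1,\dots,L_r$. After scaling, we have
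$1\leq|f_j|\leq F$ on $L_j$, for a constant $F$. Sample independent standard
Gaussian vectors $g_1,\dots,g_r$. The colour of $x$ has $r$ bits, and the $j$th
bit records whether $g_j\cdot v_x(f_j)\geq0$.

Fix a constraint $(x_1,\dots,x_k)$ with distribution $\mu$ and error $\epsilon$.
Let $m_j$ be the probability that $t\sim\mu$ has an entry in $L_j$. Take any
$M_0>\epsilon$, and put $M_j=M_{j-1}+m_j$. Note that $M_r\geq1$. We claim that
the $j$th bits of $x_1,\dots,x_k$ are all equal with probability at most
\begin{equation}\label{eq:bit}
  C_1\,(M_{j-1}/M_j)^{1/4},\qquad\text{where } C_1=3(2k^3F^2)^{1/4}.
\end{equation}
This is trivial if $m_j\leq M_{j-1}$, so suppose that $m_j\geq M_j/2$. Put
$w_i=v_{x_i}(f_j)$ and $e=w_1+\dots+w_k$. A tuple of $R$ that avoids
$L_1,\dots,L_{j-1}$ lies in $U_j^k$, so $f_j$ sums to zero on it.
By~\eqref{eq:isometry},
\[
  \|e\|^2\leq k^2F^2M_{j-1},\qquad
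  \max_i\|w_i\|^2\geq\frac{m_j}{k}\geq\frac{M_j}{2k}.
\]
If the $j$th bits are all equal, then $|g_j\cdot w_i|\leq|g_j\cdot e|$ for every
$i$. Now~\eqref{eq:bit} follows from Lemma~\ref{lem:smallball}.

The vectors $g_j$ are independent, so the constraint is monochromatic with
probability at most $C_1^r(M_0/M_r)^{1/4}\leq C_1^rM_0^{1/4}$. Let $M_0$ tend to
$\epsilon$, and apply Lemma~\ref{lem:boost}.
\end{proof}

\section{Hardness from Theorems~\ref{thm:digraphs}
and~\ref{thm:hypergraphs}}\label{sec:hard}

For $N,C\geq1$, say that $\bA$ is \emph{$(N,C)$-hard} if, for some $c>0$, it is
\NP-hard under the \UGC{} to distinguish the following two kinds of instances:
\begin{itemize}
\item some assignment to $\bA$ violates at most a $c$-fraction of the
  constraints;
\item every $N$-colouring leaves more than a $Cc$-fraction of them
  monochromatic.
\end{itemize}
An assignment to a loopless structure violates every constraint on which it is
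constant. So a structure that is $(N,C)$-hard for all $N$ and $C$ is useless.
Adding elements or tuples to $\bA$ preserves $(N,C)$-hardness, so we may pass to
a substructure.

\subsection{Gaussian tests}

We first reduce $(N,C)$-hardness to a statement about colourings of Gaussian
space. Let $p$ be a distribution on a finite set $\Omega$. A \emph{Gaussian
point for $p$} in dimension $d$ is a random linear map $Z:\RR^\Omega\to\RR^d$
whose $d$ coordinates are independent centred Gaussian processes with
\[
  \Exp[Z(\phi)_\ell\,Z(\psi)_\ell]=\Cov_p(\phi,\psi).
\]
If $Z$ is a Gaussian point for a distribution $\mu$ on $A^k$, we write $Z_i$ for
its restriction to functions of the $i$th coordinate. This is a Gaussian point
for the $i$th marginal of $\mu$.

\begin{definition}[Test system]
A \emph{test system} for $\bA$ has a finite set $\Sigma$ of \emph{types} and a
finite set of \emph{tests}. Each type $\sigma$ has a distribution $p_\sigma$ on
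$A$ with full support. Each test $e$ has types $\sigma_1,\dots,\sigma_k$, a
distribution $\mu_e$ on $A^k$ with marginals $p_{\sigma_1},\dots,p_{\sigma_k}$,
and a \emph{threshold} $\alpha_e>0$. All these numbers are rational. We put
$\viol(e)=\mu_e(A^k\setminus R)$.

A \emph{Gaussian $N$-colouring} $\chi$ consists of a dimension $d$ and, for each
type $\sigma$, a Borel function $\chi_\sigma$ from linear maps $\RR^A\to\RR^d$
to $[N]$. With $Z$ a Gaussian point for $\mu_e$, we put
\[
  \fail_\chi(e)=\Pr[\chi_{\sigma_1}(Z_1)=\dots=\chi_{\sigma_k}(Z_k)].
\]
\end{definition}

\begin{proposition}\label{prop:reduction}
The structure $\bA$ is $(N,C)$-hard if it has a test system such that
\begin{enumerate}
\item[(a)] every Gaussian $N$-colouring $\chi$ has $\fail_\chi(e)\geq\alpha_e$
  for some test $e$; and
\item[(b)] $\sum_e\viol(e)/\alpha_e<1/(CN^k)$.
\end{enumerate}
\end{proposition}

We state the two tools used in the proof. A \emph{unique game} is a bipartite
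graph with sides $W,U$ and a permutation $\pi_{wu}$ of $[L]$ on each edge. A
labelling $\ell:W\cup U\to[L]$ satisfies the edge $wu$ if
$\pi_{wu}(\ell(u))=\ell(w)$. The \UGC{} says that for every $\zeta>0$ there is
an $L$ for which it is \NP-hard to distinguish games in which a
$(1-\zeta)$-fraction of the edges can be satisfied from games in which at most a
$\zeta$-fraction can.

Next, let $p$ be a distribution on $A$ with full support, and let $f$ map $A^L$
to the probability simplex $\Delta_N\subseteq\RR^N$. Fix $\beta\in(0,1)$. Let
$Tf(x)$ be the expectation of $f$ after each coordinate of $x$ is independently
resampled from $p$ with probability $\beta$. The influence $\Inf_\ell(Tf)$ is
$\Exp_{x\sim p^L}\Var_{x_\ell}(Tf)$, summed over the $N$ components. It is
convex in $f$, it is at most $1$, and $\sum_\ell\Inf_\ell(Tf)\leq1/\beta$;
see~\cite{OD14}. Choose an orthonormal basis $1,\phi_1,\phi_2,\dots$ of
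$L^2(p)$, and expand $Tf$ in the product basis of $L^2(p^L)$. Replacing each
factor $\phi_j(x_\ell)$ by $Z(\phi_j)_\ell$ gives a function $Q_f(Z)\in\RR^N$ of
a Gaussian point for $p$ in dimension $L$.

\begin{theorem}[Invariance principle~\cite{MOO10,IM12}]\label{thm:invariance}
Let $\mu$ be a distribution on $A^k$ whose marginals have full support, let
$\beta\in(0,1)$, and let $\Psi:(\RR^N)^k\to\RR$ be Lipschitz. There is $\tau>0$
such that the following holds for all $L$ and all
$f_1,\dots,f_k:A^L\to\Delta_N$, where $f_i$ is considered under the $i$th
marginal of $\mu$. If all influences of $Tf_1,\dots,Tf_k$ are at most $\tau$,
then
\[
  \bigl|\Exp\Psi(Tf_1(x_1),\dots,Tf_k(x_k))
  -\Exp\Psi(Q_{f_1}(Z_1),\dots,Q_{f_k}(Z_k))\bigr|\leq\beta .
\]
Here $(x_1,\dots,x_k)\sim\mu^L$, and $Z$ is a Gaussian point for $\mu$ in
dimension $L$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
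Let $\Lambda=\sum_e1/\alpha_e$, and choose a test $e$ with probability
$1/(\Lambda\alpha_e)$. By~(a), $\Exp_e\fail_\chi(e)\geq1/\Lambda$ for all
$\chi$. Put $c_0=\Exp_e\viol(e)$ and $s_0=1/(\Lambda N^k)$. By~(b), $Cc_0<s_0$.
Choose a rational $\beta>0$ so small that $c=c_0+(2k+1)\beta$ satisfies
$Cc<s_0-3\beta$.

Let $P:\RR^N\to\Delta_N$ be the nearest-point map, and put
$\Psi(y_1,\dots,y_k)=\sum_{b\in[N]}\prod_iP(y_i)_b$. This function is
Lipschitz. Let $\tau\leq1$ work in Theorem~\ref{thm:invariance} for every
$\mu_e$, and put $\zeta=\beta^2\tau^2/(4|\Sigma|)$.

Given a unique game, create a variable $(u,\sigma,x)$ for all $u\in U$,
$\sigma\in\Sigma$ and $x\in A^L$. Sample a constraint as follows. Choose a test
$e$, with types $\sigma_1,\dots,\sigma_k$. Choose $w\in W$ with probability
proportional to its degree, and independent uniform neighbours $u_1,\dots,u_k$
of $w$. Draw $(x_1,\dots,x_k)\sim\mu_e^L$, and independently resample each
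coordinate of each $x_i$ from $p_{\sigma_i}$ with probability $\beta$. The $i$th
variable of the constraint is $(u_i,\sigma_i,x_i\circ\pi_{wu_i})$. This
distribution has support of polynomial size. We output a polynomial-size
multiset that approximates it within $\beta$ in total variation.

\emph{Completeness.} Let $\ell$ satisfy a $(1-\zeta)$-fraction of the edges, and
assign to $(u,\sigma,x)$ the entry of $x$ at $\ell(u)$. Except with probability
$k\zeta+k\beta$, all edges $wu_i$ are satisfied and no entry at $\ell(w)$ is
resampled. The constraint then receives the original sample from $\mu_e$ at
$\ell(w)$. So at most a fraction $c_0+k\zeta+k\beta+\beta\leq c$ of the
constraints is violated.

\emph{Soundness.} Suppose that at most a $\zeta$-fraction of the edges can be
satisfied, and take any $N$-colouring of the variables. Let $F_{u,\sigma}(x)$ be
the vertex of $\Delta_N$ indexed by the colour of $(u,\sigma,x)$. Put
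$f_{w,\sigma}(x)=\Exp_uF_{u,\sigma}(x\circ\pi_{wu})$, where $u$ is a uniform
neighbour of $w$. Call $w$ \emph{influential} if
$\Inf_\ell(Tf_{w,\sigma})>\tau$ for some $\sigma$ and $\ell$.

Label each influential $w$ by such an $\ell$. Label each $u$ by a uniform
element of the set of coordinates that have influence at least $\tau/2$ on some
$TF_{u,\sigma}$, if this set is non-empty. The set has size at most
$2|\Sigma|/(\beta\tau)$. By convexity, it contains $\pi_{wu}^{-1}(\ell)$ for at
least a $(\tau/2)$-fraction of the neighbours $u$ of an influential $w$. Hence
$\Pr[w\text{ is influential}]\cdot\beta\tau^2/(4|\Sigma|)\leq\zeta$, and $w$ is
influential with probability at most $\beta$.

Fix any other $w$. Let $\chi_\sigma(Z)$ be the index of the first largest entry
of $P(Q_{f_{w,\sigma}}(Z))$. That entry is at least $1/N$. Given $w$ and $e$,
the sampled constraint is monochromatic with probability
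\[
  \Exp_{(x_1,\dots,x_k)\sim\mu_e^L}
  \Psi(Tf_{w,\sigma_1}(x_1),\dots,Tf_{w,\sigma_k}(x_k))
  \geq N^{-k}\fail_\chi(e)-\beta ,
\]
by Theorem~\ref{thm:invariance}. The average of the right-hand side over $e$ is
at least $s_0-\beta$. So a fraction at least $s_0-3\beta>Cc$ of the output
constraints is monochromatic.
\end{proof}

To verify condition~(a) we need an estimate that does not depend on the
dimension. Let $\gamma$ be the standard Gaussian measure, and let $h$ and $\xi$
be independent standard Gaussian vectors. For $\lambda,\tau,\kappa\in(0,1)$, put
\[
  \delta(\lambda,\tau,\kappa)=(\tau\kappa)^{1/(1-\sqrt{1-\lambda})}.
\]

\begin{lemma}\label{lem:reverse}
Let $S$ be a Borel set with $\gamma(S)\geq\tau$, in any dimension. For all $h$
outside a set of measure at most $\kappa$, we have
$\Pr_\xi[\sqrt{1-\lambda}\,h+\sqrt\lambda\,\xi\in S]
\geq\delta(\lambda,\tau,\kappa)$.
\end{lemma}

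\begin{proof}
Borell's reverse hypercontractive inequality~\cite{Borell82,MORSS06} gives, for
all Borel sets $B$,
\[
  \Pr[h\in B,\ \sqrt{1-\lambda}\,h+\sqrt\lambda\,\xi\in S]
  \geq(\gamma(B)\gamma(S))^{1/(1-\sqrt{1-\lambda})}.
\]
Let $B$ be the set of $h$ for which the conclusion fails. Then the left-hand
side is at most $\delta(\lambda,\tau,\kappa)$, so
$\gamma(B)\gamma(S)\leq\tau\kappa$.
\end{proof}

\subsection{Hypergraphs}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:hypergraphs}]
Passing to a minimal non-empty set with no balancing, we may assume that this
set is $A$. Every element lies in a tuple, as otherwise its indicator function
is a balancing. The hypergraph is also connected, since a balancing of a proper
component would extend by zero to $A$. Let $\mu$ be uniform on $R$. Its
marginals are equal and have full support. We use a single type, and a single
test $e$ with $\mu_e=\mu$. Then $\viol(e)=0$, so~(b) holds for any threshold.

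We claim that $\sum_i\phi_i(t_i)$ is constant on $R$ only if every
$\phi_i:A\to\RR$ is constant. Exchanging positions $i$ and $j$ of a tuple $t$
shows that $\phi_i-\phi_j$ takes the same value at $t_i$ and at $t_j$. By
symmetry and connectivity, $\phi_i-\phi_j$ is constant. So $\sum_i\phi_1(t_i)$
equals some constant $b$ on $R$. Then $\phi_1-b/k$ sums to zero on every tuple,
and hence is identically zero. This proves the claim.

Let $Z$ be a Gaussian point for $\mu$ in dimension $d$. Evaluating $Z_i$ on an
orthonormal basis of the mean-zero functions identifies it with a standard
Gaussian vector in $\RR^{(|A|-1)d}$. The joint covariance matrix of
$Z_1,\dots,Z_k$ consists of $d$ copies of a fixed matrix, which is positive
definite by the claim. Let $\lambda\in(0,1)$ be at most its least eigenvalue.
Then we can write
\[
  Z_i=\sqrt{1-\lambda}\,h_i+\sqrt\lambda\,\xi_i ,
\]
where each $h_i$ and $\xi_i$ is a standard Gaussian vector, and
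$\xi_1,\dots,\xi_k$ are independent of each other and of $(h_1,\dots,h_k)$.

Any Gaussian $N$-colouring $\chi$ has a colour class $S$ of measure at least
$1/N$. Put $\delta=\delta(\lambda,\frac1{2N},\frac1{2k})$. By
Lemma~\ref{lem:reverse} and a union bound, with probability at least $1/2$ over
$(h_1,\dots,h_k)$ we have $\Pr_{\xi_i}[Z_i\in S]\geq\delta$ for all $i$. Thus
$\fail_\chi(e)\geq\delta^k/2$, and~(a) holds for any positive rational threshold
below $\delta^k/2$.
\end{proof}

\subsection{Digraphs}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:digraphs}]
Reversing all edges and all constraints does not change the problem. So, passing
to a subgraph, we may assume that $G=(V,E)$ is connected, has no sinks, and maps
to no directed cycle of length at least $2$. Let $n=|V|\geq2$, and fix $N$
and~$C$. We build a test system for Proposition~\ref{prop:reduction}.

\medskip\noindent\emph{Step 1: contracting the digraph.}
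We define partitions $P_0,\dots,P_{n-1}$ of $V$, starting from the partition
into singletons. Suppose that $P_r$ has at least two blocks. The quotient
digraph $G/P_r$, which may have loops, is connected and has no sinks. If each of
its vertices had at most one in-neighbour, it would be a directed cycle of
length at least $2$, which is excluded. So there are blocks $X_r\neq X_r'$ and
$Y_r$ such that both $X_r\times Y_r$ and $X_r'\times Y_r$ contain an edge of
$G$. Merge $X_r$ and $X_r'$ to obtain $P_{r+1}$. The partition $P_{n-1}$ has one
block.

\medskip\noindent\emph{Step 2: a walk that uses every edge and then settles.}
Choose an out-neighbour $s(a)$ of each vertex $a$. For a distribution $q$ on $V$
and $a\sim q$, let $sq$ be the law of $s(a)$, and let $\nu(q)$ be the law of the
edge $(a,s(a))$. With $D=n!$, we have $s^{n+D}=s^n$. Let $\upsilon$ be uniform
on $E$, with second marginal $u$, and put
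\[
  \nu_0=\frac1D\Bigl(\upsilon+\sum_{l=0}^{D-2}\nu(s^lu)\Bigr).
\]
This distribution gives each edge probability at least $\theta=1/(D|E|)$. Its
first marginal $q_0$ has full support, because $G$ has no sinks. Its second
marginal is $q_1=\frac1D\sum_{l=0}^{D-1}s^lu$. For $l\geq1$, put
$\nu_l=\nu(q_l)$ and $q_{l+1}=sq_l$. Then each $\nu_l$ with $l\geq0$ is
supported on $E$ and has marginals $q_l$ and $q_{l+1}$. Since $s^{n+D}=s^n$, the
distribution $q_*=q_{n+1}$ satisfies $sq_*=q_*$. So both marginals of
$\nu_*=\nu(q_*)$ equal $q_*$.

\medskip\noindent\emph{Step 3: types and tests.}
Put $N_0=N$ and $N_{r+1}=2^{N_r}$. By Ramsey's theorem, there is an $M$ such
that every $N_{n-1}$-colouring of the $(n+1)$-subsets of $[M]$ is constant on
the $(n+1)$-subsets of some $(n+2)$-set. Let
$\eta_1,\dots,\eta_M\in(0,\frac1{n+2}]$ be rationals, to be chosen in Step~4.

The types are the subsets $\sigma=\{i_0<\dots<i_n\}$ of $[M]$, with
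\[
  p_\sigma=q_*+\sum_{l=0}^n\eta_{i_{n-l}}(q_l-q_*).
\]
The tests are the subsets $e=\{i_0<\dots<i_{n+1}\}$ of $[M]$. The test $e$ has
types $\sigma=\{i_0,\dots,i_n\}$ and $\sigma'=\{i_1,\dots,i_{n+1}\}$, and
\[
  \mu_e=\nu_*+\sum_{l=0}^n\eta_{i_{n-l}}(\nu_l-\nu_*)
        +\eta_{i_{n+1}}(q_*\otimes q_0-\nu_*).
\]
Both formulas are convex combinations of distributions, and $p_\sigma$ has full
support because $q_0$ does. The first marginal of $\mu_e$ is $p_\sigma$. The
second is $p_{\sigma'}$, since $q_{n+1}=q_*$. Writing $i=\max\sigma$ and
$j=\max\sigma'=\max e$, we have $i<j$ and
\begin{equation}\label{eq:scales}
  \mu_e(a,b)\geq\theta\eta_i\ \text{ for every }(a,b)\in E,
  \qquad \viol(e)\leq\eta_j .
\end{equation}
The point of the construction is that $\eta_j$ can be chosen after $\eta_i$.

\medskip\noindent\emph{Step 4: the parameters.}
For $j=1,\dots,M$ in turn, we do the following. Put $\alpha_{n-1,j}=1$. For
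$r=n-2,\dots,0$, put $\tau_{r,j}=\alpha_{r+1,j}/(3N_r)$, and choose a rational
$\alpha_{r,j}\in(0,1]$ with
\begin{equation}\label{eq:parameters}
  \alpha_{r,j}\leq\tfrac13\,\alpha_{r+1,j}\,
  \delta(\theta\eta_i/2,\ \tau_{r,i},\ \tau_{r,j})
  \qquad\text{for all }i<j .
\end{equation}
Then choose $\eta_j<\alpha_{0,j}\big/\bigl(CN^2\binom{M}{n+2}\bigr)$. The
threshold of a test $e$ is $\alpha_e=\alpha_{0,\max e}$. By~\eqref{eq:scales},
condition~(b) of Proposition~\ref{prop:reduction} holds.

\medskip\noindent\emph{Step 5: contracting a colouring.}
For a Gaussian point $Z$ on $V$, let $Z|P_r$ be its restriction to the functions
that are constant on the blocks of $P_r$. Call a Gaussian $N_r$-colouring $\chi$
\emph{$r$-good} if each $\chi_\sigma(Z)$ depends only on $Z|P_r$, and
$\fail_\chi(e)<\alpha_{r,\max e}$ for every test $e$. Condition~(a) says that no
$0$-good colouring exists.

No $(n-1)$-good colouring exists. Indeed, a Gaussian point vanishes on constant
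functions, so such a colouring gives each type a single colour. By the choice of
$M$, the two types of some test $e$ have the same colour. Then
$\fail_\chi(e)=1=\alpha_{n-1,\max e}$. It therefore suffices to turn an $r$-good
colouring $\chi$, with $r\leq n-2$, into an $(r+1)$-good colouring $\chi'$.

For a type $\sigma$, let $\phi_\sigma$ be the positive multiple of
\[
  \frac{\mathbf 1_{X_r}}{p_\sigma(X_r)}-\frac{\mathbf 1_{X_r'}}{p_\sigma(X_r')}
\]
that has variance $1$ under $p_\sigma$. Its values on $X_r$ and $X_r'$ have
opposite signs, and one of them has absolute value at least $1$. So these values
differ by at least $1$. The function $\phi_\sigma$ is uncorrelated with every
function that is constant on the blocks of $P_{r+1}$. Together with those
functions, it spans the functions that are constant on the blocks of $P_r$.
Hence, for a Gaussian point $Z$ for $p_\sigma$, we can identify $Z|P_r$ with the
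pair $(z,y)$, where $z=Z|P_{r+1}$ and $y=Z(\phi_\sigma)$. Here $y$ is a standard
Gaussian vector independent of $z$. Define
\[
  \chi'_\sigma(z)=\bigl\{\,c\in[N_r] :
    \Pr_y[\chi_\sigma(z,y)=c]\geq\tau_{r,\max\sigma}\bigr\}.
\]
This is a Gaussian colouring with $2^{N_r}=N_{r+1}$ colours, and it depends only
on $Z|P_{r+1}$.

Fix a test $e$ with types $\sigma,\sigma'$, and put $i=\max\sigma$ and
$j=\max\sigma'$. Let $Z$ be a Gaussian point for $\mu_e$, and write
$Z_1|P_r=(z,y)$ and $Z_2|P_r=(z',y')$. Let $c'=\chi_{\sigma'}(z',y')$. If
$\chi'_\sigma(z)=\chi'_{\sigma'}(z')$, then $c'\notin\chi'_{\sigma'}(z')$ or
$c'\in\chi'_\sigma(z)$. By the definition of $\chi'$, the first event has
probability at most $N_r\tau_{r,j}$. So
\begin{equation}\label{eq:newfail}
  \fail_{\chi'}(e)\leq N_r\tau_{r,j}+\Pr[c'\in\chi'_\sigma(z)].
\end{equation}

To bound the last term, we show that $y$ retains some randomness given
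$(z,z',y')$. These variables are jointly Gaussian. Given $(z,z',y')$, the
coordinates of $y$ are therefore independent, each with variance
\[
  \min_{\psi,\psi'}\ \Var_{(a,b)\sim\mu_e}
  \bigl(\phi_\sigma(a)-\psi(a)-\psi'(b)\bigr),
\]
where $\psi$ is constant on the blocks of $P_{r+1}$ and $\psi'$ is constant on
the blocks of $P_r$. The function inside the variance is constant on
$X_r\times Y_r$ and on $X_r'\times Y_r$, and its two values there differ by at
least $1$. Both sets contain an edge, so by~\eqref{eq:scales} both have
probability at least $\theta\eta_i$. The variance is thus at least
$\lambda=\theta\eta_i/2$. Consequently we can write
\[
  y=\sqrt{1-\lambda}\,h+\sqrt\lambda\,\xi ,
\]
where all variables are jointly Gaussian, $h$ and $\xi$ are standard, and $\xi$
is independent of $(h,z,z',y')$. Both $y$ and $\xi$ are uncorrelated with $z$,
so $h$ is independent of $z$.

Put $\delta=\delta(\lambda,\tau_{r,i},\tau_{r,j})$. For each fixed $z$ and each
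$c\in\chi'_\sigma(z)$, apply Lemma~\ref{lem:reverse} to the set
$\{y:\chi_\sigma(z,y)=c\}$, which has measure at least $\tau_{r,i}$. It follows
that, except with probability $N_r\tau_{r,j}$ over $(z,h)$,
\[
  \Pr_\xi[\chi_\sigma(z,y)=c]\geq\delta
  \qquad\text{for all }c\in\chi'_\sigma(z).
\]
Since $\xi$ is independent of $(h,z,c')$, we may take $c=c'$ whenever
$c'\in\chi'_\sigma(z)$. This gives
\[
  \fail_\chi(e)=\Pr[\chi_\sigma(z,y)=c']
  \geq\delta\,\bigl(\Pr[c'\in\chi'_\sigma(z)]-N_r\tau_{r,j}\bigr).
\]
Combining this with~\eqref{eq:newfail} and~\eqref{eq:parameters}, we obtain
\[
  \fail_{\chi'}(e)\leq2N_r\tau_{r,j}+\frac{\fail_\chi(e)}{\delta}
  <\frac23\,\alpha_{r+1,j}+\frac{\alpha_{r,j}}{\delta}\leq\alpha_{r+1,j}.
\]
So $\chi'$ is $(r+1)$-good. This proves~(a), and $G$ is $(N,C)$-hard by
Proposition~\ref{prop:reduction}.
\end{proof}

\section{Conclusions}

We have determined which digraphs and which hypergraphs are useful promises. The
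proofs also bear on the question from~\cite{NZ-even} of how far its half-integral
rounding of a linear program reaches. If $G$ is acyclic, then $s_n=t_n=1$
in~\eqref{eq:staircase}, so the first part of our colouring suffices. That part
uses only the marginals, which the basic linear programming relaxation provides.
If $G$ has a directed cycle, then the uniform distribution on its edges gives
that relaxation a solution with no error on every loopless instance, including
arbitrarily large cliques. So the basic linear program can be rounded without
loss to some finite loopless target exactly when $G$ is acyclic.

Two problems remain open. First, for a useful promise we do not determine which
targets are tractable, and our bounds on the number of colours are crude.
Second, we do not treat non-symmetric relations of arity three or more. There
the SDP vectors can satisfy dependencies such as $2w_1+2w_2=w_3+3w_4$, to which
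neither our rounding nor Lemma~\ref{lem:reverse} applies.

\begin{thebibliography}{99}\small

\bibitem{AH13} P.~Austrin and J.~H{\aa}stad. On the usefulness of predicates.
\emph{ACM Trans. Comput. Theory}, 2013. arXiv:1204.5662.

\bibitem{AHM25} P.~Austrin, J.~H{\aa}stad and B.~Martinsson. On the usefulness
of promises. arXiv:2511.21450, 2025.

\bibitem{BBKVZ24} L.~Barto, S.~Butti, A.~Kazda, C.~Viola and S.~\v{Z}ivn\'y.
Algebraic approach to approximation. In \emph{LICS}, 2024.

\bibitem{BKN09} L.~Barto, M.~Kozik and T.~Niven. The CSP dichotomy holds for
digraphs with no sources and no sinks. \emph{SIAM J. Comput.}, 2009.

\bibitem{BGL15} V.~Bhattiprolu, V.~Guruswami and E.~Lee. Approximate hypergraph
coloring under low-discrepancy and related promises. In \emph{APPROX}, 2015.
arXiv:1506.06444.

\bibitem{Borell82} C.~Borell. Positivity improving operators and
hypercontractivity. \emph{Math. Z.}, 1982.

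\bibitem{BGS23} J.~Brakensiek, V.~Guruswami and S.~Sandeep. SDPs and robust
satisfiability of promise CSP. In \emph{STOC}, 2023.

\bibitem{DMR09} I.~Dinur, E.~Mossel and O.~Regev. Conditional hardness for
approximate coloring. \emph{SIAM J. Comput.}, 2009.

\bibitem{GW04} M.~X.~Goemans and D.~P.~Williamson. Approximation algorithms for
MAX-3-CUT and other problems via complex semidefinite programming.
\emph{J. Comput. Syst. Sci.}, 2004.

\bibitem{HE72} C.~C.~Harner and R.~C.~Entringer. Arc colorings of digraphs.
\emph{J. Combin. Theory Ser. B}, 1972.

\bibitem{IM12} M.~Isaksson and E.~Mossel. Maximally stable Gaussian partitions
with discrete applications. \emph{Israel J. Math.}, 2012.

\bibitem{KMS98} D.~Karger, R.~Motwani and M.~Sudan. Approximate graph coloring
by semidefinite programming. \emph{J. ACM}, 1998.

\bibitem{Khot02} S.~Khot. On the power of unique 2-prover 1-round games. In
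\emph{STOC}, 2002.

\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal
inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM J. Comput.}, 2007.

\bibitem{KOWZ23} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y.
Topology and adjunction in promise constraint satisfaction.
\emph{SIAM J. Comput.}, 2023.

\bibitem{MOO10} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of
functions with low influences: invariance and optimality. \emph{Ann. of Math.},
2010.

\bibitem{MORSS06} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E.~Steif and B.~Sudakov.
Non-interactive correlation distillation, inhomogeneous Markov chains, and the
reverse Bonami--Beckner inequality. \emph{Israel J. Math.}, 2006.

\bibitem{RevHyp26} Multivariate reverse hypercontractivity on the sphere and
robust hardness of promise CSPs. arXiv:2612.25490, 2026.

\bibitem{NVZ26} T.-V.~Nakajima, Z.~Verwimp and S.~\v{Z}ivn\'y. Abelian
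embeddings make useful promises: approximation of detrivialised equations.
arXiv:2611.04569, 2026.

\bibitem{NZ-graphs} T.-V.~Nakajima and S.~\v{Z}ivn\'y. A dichotomy for maximum
PCSPs on graphs. arXiv:2406.20069.

\bibitem{NZ-even} T.-V.~Nakajima and S.~\v{Z}ivn\'y. Maximum And- vs.\ Even-SAT.
In \emph{APPROX}, 2025.

\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{OpenAI26} OpenAI. The Unique Games Theorem. Preprint,
\url{https://github.com/openai/math}, September 2026.

\bibitem{Rag08} P.~Raghavendra. Optimal algorithms and inapproximability results
for every CSP? In \emph{STOC}, 2008.

\bibitem{TZ16} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued
CSPs. \emph{J. ACM}, 2016.

\end{thebibliography}

\end{document}
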